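# A convergent hierarchy of models for viscous film flow with inertia on curved substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a layer of Newtonian fluid driven by gravity and surface tension over a curved solid. Existing reduced models of this flow, including that of Roberts and Li, are formal expansions that need gentle lateral variations. We analyse a nested family of models whose $N$th member evolves the film thickness and $N$ vector fields on the substrate. Every member has the exact energy balance, the exact static films, and the exact number of their unstable modes. We prove that the family converges to any smooth solution of the three dimensional free surface Navier–Stokes equations whose surface remains a graph over the substrate. The error is smaller than any power of $1/N$, and no smallness is required of the slope, the substrate curvature, the Reynolds number or gravity. When the film levels to a stable equilibrium, the convergence is uniform for all time.

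## 1 Introduction

Coating and draining flows carry a viscous film over a curved solid. Reduced models remove the coordinate across the film, and so replace a free boundary problem by evolution equations on the substrate. We first summarise what is known about the accuracy of such models, and then relate it to our results.

For slow flow, Roy, Roberts & Simpson [1] obtained a lubrication equation for the thickness $\eta$ on a general substrate; Hanna & Hutton [2] give a recent derivation. Roberts & Li [3] added inertia by also evolving the mean lateral velocity $\bar u$. The leading terms of their model are

$$
\zeta_t=-\nabla_s\cdot(\eta\bar u),\qquad
\mathcal R\bar u_t\approx-\frac{\pi^2}{4}\frac{\bar u}{\eta^2}-(2K+\kappa I)\frac{\bar u}{\eta}+\frac{\pi^2}{12}\left(\mathcal W\nabla_s\tilde\kappa+g_s\right).\tag{1}
$$

Here $\zeta$ is the fluid volume per unit substrate area, $K$ is the curvature tensor of the substrate, $\kappa$ is its trace, and $\tilde\kappa$ is the mean curvature of the free surface. Also, $g_s$ is the lateral gravity, and $\mathcal R$ and $\mathcal W$ are Reynolds and Weber numbers. Their full model has further curvature, advection and viscous terms.

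That model is a formal centre manifold expansion in small gradients, curvature, velocity and gravity. Its authors estimate that it needs slopes well below $1.9$, and time scales longer than $0.045$ of the viscous diffusion time across the film. Some restriction is unavoidable with these two variables, because parallel flows with the same $\eta$ and $\bar u$ but different wall stress evolve differently.

Other models use polynomial velocity profiles. Ruyer-Quil & Manneville [4] applied weighted residuals to the boundary layer equations on a plane. Wray, Papageorgiou & Matar [5] extended that method to thick layers on highly curved substrates, still assuming slow streamwise variation. The moment equations of Kowalski & Torrilhon [6] assume hydrostatic pressure. Projecting the full equations onto polynomials goes back to Green & Naghdi [7] and, for inviscid flow, to Shields & Webster [8]. The error estimates that we know for no-slip films concern the long wave limit on a flat substrate [9–12].

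Here we remove the assumption of slow variation and prove convergence. We apply the projection of [7, 8] to exactly solenoidal velocities fitted to the substrate (§§2–4). For any smooth Navier–Stokes flow with thickness $H$ and velocity $u^*$ on $0\le t\le T$, we prove in §5 that the level $N$ model has a solution for all large $N$, and that

$$
\sup_{0\le t\le T}\left(\|\eta-H\|_{H^5}+\|u-u^*\|_{H^4}\right)\le C_mN^{-m}\quad\text{for every }m.\tag{2}
$$

Surface tension may be present or absent. For a film that levels to a stable equilibrium we may take $T=\infty$. To our knowledge these are the first convergence results for a hierarchy of nonlinear viscous film models without a long wave assumption.

The low levels also improve on (1) in specific ways. Level one uses the same variables as (1), yet has the exact energy balance and the exact stability threshold of every static film (§4). On a flat substrate, level two gives the viscous levelling rate to $0.3\%$ at wavenumber $2$, where the full model of [3] errs by $9\%$ (§6).

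## 2 The coordinate system fitted to the substrate

Let the substrate $\mathcal S$ be a smooth connected surface that is either closed or periodic. In the periodic case all fields are periodic and integrals are over one period. Let $n$ be the unit normal into the fluid, and let $k_1,k_2$ be the principal curvatures, positive when concave. Write

$$
X=x+y\,n(x),\qquad B=I-yK,\qquad J=\det B,\qquad dX=J\,dy\,dS .
$$

The film is $\Omega(\eta)=\{0<y<\eta(x)\}$, and $\zeta=\int_0^\eta J\,dy$. Call $\eta$ *admissible* if $\eta>0$, $k_i\eta<1$, and the closed film does not overlap itself. The operator $\nabla_s$ acts along $\mathcal S$ at fixed $y$.

Represent each velocity field by a tangent vector $w$ and a scalar $z$:

$$
u=J^{-1}(Bw+zn),\qquad J\,\nabla\cdot u=\nabla_s\cdot w+z_y.\tag{3}
$$

The flux through the free surface, per unit substrate area, is

$$
\Phi_\eta(u)=(z-w\cdot\nabla_s\eta)\big|_{y=\eta}=-\nabla_s\cdot\int_0^\eta w\,dy.\tag{4}
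$$

The second form holds when $u$ is solenoidal and vanishes on $\mathcal S$.

The area element of the free surface is $\mathcal A\,dS$, where $\mathcal A=J(1+|B^{-1}\nabla_s\eta|^2)^{1/2}$ at $y=\eta$. The first variation of the area is $-\int J\tilde\kappa\,\delta\eta\,dS$. Hence the linearisation of $\tilde\kappa$ about a thickness $H$ satisfies

$$
J\tilde\kappa'(H)h=\nabla_s\cdot(a\nabla_sh)+\text{terms of first order in }h.\tag{5}
$$

Here $a$ is the Hessian of $\mathcal A$ with respect to $\nabla_s\eta$, which is positive definite for every slope.

For later use, let $Z_i=n\times e_i$, where $e_1,e_2,e_3$ are fixed Cartesian unit vectors. These fields are tangent to $\mathcal S$, have zero divergence, and span every tangent plane. Let them act on $(w,z)$ by Lie differentiation at fixed $y$. They then commute with $\nabla_s\cdot$, $\partial_y$ and $\partial_t$.

## 3 Equations of motion and their weak form

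Use the scaling of [3], with $\mathcal R>0$ and $\mathcal W\ge0$. The gravitational force $g$ is uniform in space and may vary smoothly in time. With $e(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$ and the outward normal $\nu$ of the free surface,

$$
\begin{gathered}
\mathcal R(u_t+u\cdot\nabla u)=-\nabla p+\nabla^2u+g,\qquad \nabla\cdot u=0,\\
u=0\ \text{ on }y=0,\qquad 2e(u)\nu=(p+\mathcal W\tilde\kappa)\nu\ \text{ on }y=\eta .
\end{gathered}\tag{6}
$$

The kinematic condition is

$$
\zeta_t=J|_{y=\eta}\,\eta_t=\Phi_\eta(u).\tag{7}
$$

Multiplying (6) by a solenoidal field $\chi$ that vanishes on $\mathcal S$ eliminates the pressure:

$$
\begin{gathered}
\int_{\Omega(\eta)}\mathcal I(u,\chi)\,dX=\mathcal W\int_{\mathcal S}\tilde\kappa(\eta)\,\Phi_\eta(\chi)\,dS,\\
\mathcal I(u,\chi)=[\mathcal R(u_t+u\cdot\nabla u)-g]\cdot\chi+2e(u):e(\chi).
\end{gathered}\tag{8}
$$

## 4 The Galerkin hierarchy of film models

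Put $f_1(Y)=\frac12(3Y^2-Y^3)$ and $f_j(Y)=Y^j(1-Y)$ for $j\ge2$. Let $V_N$ consist of the velocities (3) with

$$
w=\frac1\eta\sum_{j=1}^Nq_j(x)\,f_j'(y/\eta),\qquad z=-\int_0^y\nabla_s\cdot w\,dy,\tag{9}
$$

where the $q_j$ are tangent vector fields on $\mathcal S$. These velocities are solenoidal and vanish on $\mathcal S$, and $q_1=\eta\bar u$ is the total flux. For $N\ge2$, $w$ is an arbitrary polynomial in $y$ of degree at most $N$ that vanishes at $y=0$. Then $V_N$ is independent of $\eta$ and is invariant under the $Z_i$.

**The level $N$ model** seeks $\eta$ and $u\in V_N$ such that (7) holds and (8) holds for all $\chi\in V_N$.

To write the model as differential equations on $\mathcal S$, define the residuals

$$
r=\mathcal R(u_t+u\cdot\nabla u)-\nabla^2u+\nabla p-g,\qquad \tau=2e(u)\nu-(p+\mathcal W\tilde\kappa)\nu .
$$

Determine $p$ by one integration in $y$ from $n\cdot r=0$ in the film and $n\cdot\tau=0$ on its surface. Integrating (8) by parts then gives

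$$
\zeta_t=-\nabla_s\cdot q_1,\qquad
\int_0^\eta f_j'(y/\eta)\,Br\,dy+f_j'(1)\Big[\frac{\mathcal A}{J}B\tau\Big]_{y=\eta}=0,\quad j=1,\dots,N.\tag{10}
$$

**Theorem 1.** *Let $N\ge1$.*

*(a) Smooth solutions of the level $N$ model conserve volume and satisfy*

$$
\frac d{dt}\Big[\frac{\mathcal R}2\int_{\Omega(\eta)}|u|^2dX+\mathcal W\int_{\mathcal S}\mathcal A\,dS\Big]=\int_{\Omega(\eta)}\big(g\cdot u-2|e(u)|^2\big)\,dX.\tag{11}
$$

*(b) Let $g$ be constant and $g\cdot X$ single valued. The static films of the model are exactly those of (6): the films for which $\mathcal W\tilde\kappa+g\cdot X$ is constant on the free surface.*

*(c) Let also $\mathcal W>0$, and let $H$ be a smooth static film. Let $Q$ be the second variation of the capillary and gravitational energy at fixed volume. Let $\iota$ be its number of negative directions on $\{h:\int Jh\,dS=0\}$. Then the model has exactly $\iota$ independent growing normal modes, and so do the Navier–Stokes equations. Their growth rates $\Lambda_1^N\ge\dots\ge\Lambda_\iota^N$ are real. Each $\Lambda^N_j$ is nondecreasing in $N$ and tends to the Navier–Stokes value.*

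*Proof.* For (a), integrate (7), and put $\chi=u$ in (8). By (7) the boundary moves with the fluid, so the transport theorem and the first variation of the area give (11).

For (b), the gravity and capillary terms of (8) combine into $\int(\mathcal W\tilde\kappa+g\cdot X)\Phi_\eta(\chi)\,dS$, evaluated on the free surface. Since $\Phi_\eta(\chi)=-\nabla_s\cdot q_1$ with $q_1$ arbitrary, this vanishes for all $\chi$ exactly when the bracket is constant.

For (c), we adapt the variational method of Guo & Tice [13]. Define

$$
\xi(u)=\Phi_H(u)/J|_{y=H}.
$$

We may subtract the constant in (b) from the bracket, because $\int\Phi_\eta\,dS=0$. A disturbance proportional to $e^{\lambda t}$ therefore has $\lambda h=\xi(u)$ and

$$
\mathcal R\lambda^2\!\int u\cdot\chi\,dX+2\lambda\!\int e(u):e(\chi)\,dX+Q(\xi(u),\xi(\chi))=0.\tag{12}
$$

Take $\chi$ to be the complex conjugate of $u$. The imaginary part of (12) shows that $\lambda$ is real whenever $\operatorname{Re}\lambda\ge0$.

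Let $\mathcal D$ be the space of solenoidal $H^1$ fields that vanish on $\mathcal S$ and have $\xi(u)\in H^1(\mathcal S)$. For $\lambda>0$ consider the form $2\lambda\int|e(u)|^2dX+Q(\xi(u),\xi(u))$. By (5), Korn's inequality and $\|\xi(u)\|_{L^2}^2\le C\|u\|_{L^2}\|u\|_{H^1}$, it is closed and bounded below on $\mathcal D$. Its spectrum relative to $\int|u|^2dX$ is discrete.

Let $\omega_j^N(\lambda)$ be its $j$th min–max value on the closure of $V_N$, with $N=\infty$ denoting $\mathcal D$. The growing modes correspond to the positive roots of

$$
\mathcal R\lambda^2+\omega_j^N(\lambda)=0 .
$$

The left side is continuous, strictly increasing and unbounded above. It is negative for small $\lambda$ exactly when $Q(\xi(u),\xi(u))$ is negative definite on some $j$-dimensional subspace. Now $\xi(V_1)$ already contains every smooth $h$ with $\int Jh\,dS=0$. Hence there is one root for each $j\le\iota$, and none for $j>\iota$.

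The spaces $V_N$ are nested, so $\omega_j^N$ is nonincreasing and $\Lambda_j^N$ is nondecreasing in $N$. Convergence follows if the union of the $V_N$ is dense in $\mathcal D$. To see this, put $\Psi(x,Y)=\int_0^{HY}w\,dy$. With lateral derivatives now at fixed $Y$, the norm of $\mathcal D$ is equivalent to

$$
\|\Psi_Y\|_{H^1}+\|\nabla_s\cdot\Psi\|_{H^1}+\|\nabla_s\cdot\Psi(\cdot,1)\|_{H^1(\mathcal S)} .
$$

Truncating the expansion of $\Psi$ in eigenfields of the Hodge Laplacian of $\mathcal S$ commutes with $\partial_Y$ and $\nabla_s\cdot$, and so converges in this norm. The finitely many coefficients that remain lie in $H^2(0,1)$ and vanish with their derivative at $Y=0$. They are therefore limits of combinations of the $f_j$. ∎

## 5 The hierarchy converges to the Navier–Stokes flow

Fix a solution $(H,u^*,p^*)$ of (6)–(7) that is $C^\infty$ up to the boundary for $0\le t\le T$, with $H$ admissible. Write $\Omega=\Omega(H)$. Let $\|\cdot\|_r$ and $|\cdot|_r$ be the norms of $H^r(\Omega)$ and $H^r(\mathcal S)$. A model velocity is defined throughout $\Omega$ by its polynomial formula.

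Constants $C,c>0$ depend on this solution, the parameters and $T$, but never on $N$. The symbol $\mathcal N$ denotes a bound $CN^L$, with $L$ independent of $N$, that may increase from line to line. Define

$$
[\![\phi,h]\!]_s=\sup_t\big(\|\phi\|_s+|h|_{s+1}\big)+\Big(\int_0^T\big(\|\phi\|_{s+1}^2+\|\phi_t\|_{s-1}^2\big)dt\Big)^{1/2}.
$$

**Theorem 2.** *There are $C$ and $L$ with the following property. Let $N\ge2$, and let $U(t)\in V_N$ be any smooth field. Let the model's initial data and $\delta$ satisfy*

$$
\|U-u^*\|_{C^6}+\|u(0)-U(0)\|_4+|\eta(0)-H(0)|_5\le\delta\le(CN^L)^{-1},
$$

*where the $C^6$ norm is over space and time. Then the level $N$ model has a solution on $[0,T]$ with*

$$
[\![u-U,\eta-H]\!]_4\le CN^L\delta.\tag{13}
$$

*It is unique among solutions that have this norm finite and are continuous in time into $H^4\times H^5$. In the energy norm no power of $N$ is lost:*

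$$
\sup_t\big(\|u-u^*\|_0^2+\mathcal W|\eta-H|_1^2+|\eta-H|_{1/2}^2\big)+\int_0^T\|u-u^*\|_1^2\,dt\le C\delta^2.\tag{14}
$$

**The rate (2) follows** by choosing $U=\Pi_Nu^*$, defined as follows. Truncate the Legendre series in $Y\in[0,1]$ of $\partial_Y[w^*(x,HY,t)]$ at degree $N-1$, integrate from $Y=0$, and obtain $z$ from (9). Start the model from $(H,\Pi_Nu^*)$ at $t=0$; these data depend only on the true initial state.

The Legendre coefficients of a smooth function decay faster than any power [14], and truncation commutes with derivatives in $x$ and $t$ at fixed $Y$. Thus $\delta=O(N^{-m})$ for every $m$. The error is $O(e^{-cN})$ if $w^*(x,HY,t)$ and its derivatives in $(x,t)$ up to order seven extend boundedly and analytically to a fixed complex neighbourhood of $0\le Y\le1$.

**Theorem 3.** *Let $\mathcal W>0$, and let $g$ be as in Theorem 1(b). Suppose that the solution exists for all $t\ge0$, and that $u^*$, $H-H_\infty$ and all their derivatives are $O(e^{-\gamma t})$ for some $\gamma>0$. Suppose that $H_\infty$ is an admissible static film at which $Q$ is positive definite on volume preserving disturbances. Then for all large $N$ the model solution starting from $(H,\Pi_Nu^*)$ exists for all time, and (2) holds with $T=\infty$.*

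We prove Theorem 2 now and Theorem 3 in Appendix B. The strategy, due to Strang [15], combines linear stability with high order consistency. The difficulty is that a model velocity does not satisfy the stress condition, and the surface values of its gradient are controlled only up to powers of $N$. No such power may enter the exponent of a Grönwall estimate.

**Polynomial fields cost only powers of $N$.** Call a pair $(w,z)$ a *polynomial field* if it has degree at most $N+1$ in $Y=y/H$. Such fields are sections of a finite rank bundle over $\mathcal S$, with the pairing

$$
\langle f,\chi\rangle=\int_{\mathcal S}\int_0^1f\cdot\chi\,dY\,dS .
$$

Consider differential operators in $x$ between polynomial fields or functions on $\mathcal S$. Call such an operator *moderate* if its coefficients, and each of their derivatives in $(x,t)$, are bounded by powers of $N$.

The polynomial inverse inequalities [14] are

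$$
\|f'\|_{L^2(0,1)}\le CN^2\|f\|_{L^2(0,1)},\qquad |f(1)|\le CN\|f\|_{L^2(0,1)} .
$$

They show that $\partial_y$ and evaluation at $y=H$ are moderate of order zero. So is multiplication by a smooth function followed by projection onto polynomials. Compositions and adjoints of moderate operators are moderate. A moderate operator of order $m$ maps $H^{r+m}$ to $H^r$ with norm at most $\mathcal N$. In particular,

$$
\|\partial_y\phi\|_r+|\phi(\cdot,H)|_r\le\mathcal N\|\phi\|_r.\tag{15}
$$

**Linearise about the true flow.** Let $\Xi(u;y)=(z-w\cdot\nabla_sH)/J$ at height $y$, so that $\xi(u)=\Xi(u;H)$. Put $\beta=\partial_y\Xi(u^*;H)$. Linearising (8) gives the operators

$$
\begin{aligned}
\langle M\phi,\chi\rangle&=\mathcal R\int_\Omega\phi\cdot\chi\,dX,\\
\langle D\phi,\chi\rangle&=\int_\Omega\big[\mathcal R(u^*\cdot\nabla\phi+\phi\cdot\nabla u^*)\cdot\chi+2e(\phi):e(\chi)\big]dX,\\
\langle Eh,\chi\rangle&=\int_{\mathcal S}\big[hJ\,\mathcal I(u^*,\chi)-\mathcal W(\tilde\kappa'(H)h)\Phi_H(\chi)-\mathcal Wh\,w_\chi\cdot\nabla_s\tilde\kappa(H)\big]_{y=H}dS .
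\end{aligned}
$$

The operators $M$ and $D$ are moderate of orders $0$ and $2$. The operator $E$ is $\mathcal W$ times a moderate operator of order $2$, plus one of order $1$.

Given a tangent field $b$, a polynomial field $F$ and a function $G$, consider the linear problem for $\phi\in V_N$ and $h$:

$$
\langle M\phi_t+D\phi+Eh-F,\chi\rangle=0\ \text{ for all }\chi\in V_N,\qquad h_t+b\cdot\nabla_sh=\xi(\phi)+\beta h+G.\tag{16}
$$

Write $\|F\|_*=\sup_{\chi\in V_N}\langle F,\chi\rangle/\|\chi\|_1$.

**Lemma 4.** *Suppose $\int_0^T|b|_5^2\,dt\le C_0$, with $C_0$ independent of $N$. For $1\le s\le4$, problem (16) has a unique solution that is continuous in time into $H^s\times H^{s+1}$, and*

$$
[\![\phi,h]\!]_s\le\mathcal N\big(\|\phi(0)\|_s+|h(0)|_{s+1}+\|F\|_{L^2H^{s-1}}+|G|_{L^2H^{s+1}}\big).\tag{17}
$$

*Moreover,*

$$
\begin{aligned}
&\sup_t\big(\|\phi\|_0^2+\mathcal W|h|_1^2+|h|_{1/2}^2\big)+\int_0^T\|\phi\|_1^2dt\\
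&\qquad\le C\Big(\|\phi(0)\|_0^2+|h(0)|_1^2+\int_0^T\big(\|F\|_*^2+|G|_1^2\big)dt\Big).
\end{aligned}\tag{18}
$$

Appendix A proves this lemma.

**The nonlinear error solves the linear problem.** Put $u=U+\phi$ and $\eta=H+h$. The true flow satisfies (8) for every $\chi\in V_N$. Subtracting its equations shows that the model is exactly (16), where $b$ is the model's $w/J$ at $y=H+h$, and

$$
\begin{aligned}
G={}&\xi(U-u^*)+h\,\partial_y\Xi(U-u^*;H)+\big[\Xi(\phi;H+h)-\Xi(\phi;H)\big]\\
&+\big[\Xi(U;H+h)-\Xi(U;H)-h\,\partial_y\Xi(U;H)\big],\\[4pt]
-\langle F,\chi\rangle={}&\int_\Omega\big[\mathcal I(U,\chi)-\mathcal I(u^*,\chi)\big]dX\\
&+\mathcal R\int_\Omega\big[(U-u^*)\cdot\nabla\phi+\phi\cdot\nabla(U-u^*)+\phi\cdot\nabla\phi\big]\cdot\chi\,dX\\
&+\int_{\mathcal S}hJ\big[\mathcal I(U,\chi)-\mathcal I(u^*,\chi)\big]_{y=H}dS\\
&+\int_{\mathcal S}\Big[\int_H^{H+h}J\,\mathcal I(U+\phi,\chi)\,dy-hJ\,\mathcal I(U,\chi)\big|_{y=H}\Big]dS-\mathcal W\,\mathcal T(h,\chi).
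\end{aligned}
$$

Here $\mathcal T$ is the remainder after the linear term in the Taylor expansion in $h$ of $\int\tilde\kappa(H+h)\Phi_{H+h}(\chi)\,dS$. We take $\Phi$ in the first form of (4), so that no lateral derivative of $\chi$ occurs in $\mathcal T$.

To estimate these terms, expand about the true surface. For $0\le\theta\le1$,

$$
\phi(x,H+\theta h)=\sum_{j\ge0}\frac{(\theta h)^j}{j!}\,\partial_y^j\phi(x,H),
$$

and likewise for $U$, $\chi$ and their derivatives. The spaces $H^r$, $r\ge2$, are algebras, and $\partial_y$ and its adjoint have norm at most $\mathcal N$. Thus, once $|h|_5\le1/\mathcal N$, these sums are dominated by the exponential series.

It follows that evaluation at the displaced height, and its adjoint, are bounded by $\mathcal N$ in $H^r$ for $2\le r\le5$. They are also Lipschitz in $h\in H^r$ with constant $\mathcal N$. The geometric coefficients are smooth functions of $(x,\eta,\nabla_s\eta)$, and $\tilde\kappa$ is affine in the second derivatives of $\eta$, so the usual composition estimates apply to them.

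Denote the first terms of $F$ and $G$ by $F_0$ and $G_0$. They satisfy

$$
\|F_0\|_3\le\mathcal N\delta,\qquad \|F_0\|_*+|G_0|_5\le C\delta .
$$

Every other term has at least two factors among $U-u^*$, $\phi$ and $h$. For $s=3,4$, the terms of $F$ with the most derivatives come from $h\phi_t\cdot\chi$, $h\,e(\phi):e(\chi)$ and $\mathcal T$. In $H^{s-1}$ they are bounded by $\mathcal N|h|_{s+1}$ times $\|\phi_t\|_{s-1}$, $\|\phi\|_{s+1}$ and $|h|_{s+1}$ respectively. The bracket containing $\phi$ in $G$ is bounded in $H^{s+1}$ by $\mathcal N|h|_{s+1}\|\phi\|_{s+1}$. In each product at most one factor is merely square integrable in time.

Consequently, on the set $[\![\phi,h]\!]_4\le\rho\le1/\mathcal N$,

$$
\|F-F_0\|_{L^2H^3}+|G-G_0|_{L^2H^5}\le\mathcal N(\delta+\rho)\rho,\qquad |b|_{L^2H^5}\le C+\mathcal N\rho.\tag{19}
$$

For two members of this set, with $\Delta$ denoting differences, the same products give

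$$
\begin{gathered}
\|\Delta F\|_{L^2H^2}+|\Delta G|_{L^2H^4}\le\mathcal N(\delta+\rho)[\![\Delta\phi,\Delta h]\!]_3,\\
|\Delta b|_{L^2H^4}\le\mathcal N[\![\Delta\phi,\Delta h]\!]_3 .
\end{gathered}\tag{20}
$$

**A contraction completes the proof of Theorem 2.** Fix one $\mathcal N\ge1$ that dominates all the preceding bounds, and set $\rho=8\mathcal N^2\delta$. Choose $C$ and $L$ in the theorem so that $\mathcal N^2\rho$ is below a small absolute constant. Then (19) supplies a $C_0$ independent of $N$.

Map $(\phi,h)$ to the solution of (16) that has the prescribed initial data and has $b,F,G$ evaluated at $(\phi,h)$. By (17) and (19), the image has norm at most

$$
3\mathcal N^2\delta+\mathcal N^2(\delta+\rho)\rho\le\rho/2 .
$$

The difference of two images solves (16) with zero initial data and with forcing $\Delta F$ and $\Delta G-\Delta b\cdot\nabla_s\hat h$. Here $\hat h$ belongs to one of the images, so $|\hat h|_5\le\rho$. By (17) with $s=3$ and (20), the map contracts $[\![\cdot]\!]_3$ by a factor at most $\mathcal N^2(\delta+2\rho)<1$.

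The set is closed in that norm by weak compactness. So there is a unique fixed point in it, and this proves (13).

Any other solution with the same data coincides with this one for as long as its norm on $[0,t]$ is at most $\rho$. That norm is continuous in $t$ and ours is at most $\rho/2$, so the two coincide throughout.

Finally, increase $C$ and $L$ until $\mathcal N(\delta+\rho)\rho\le\delta$. Then (18), (19) and the bounds on $F_0$ and $G_0$ give (14). ∎

## 6 The models on specific substrates

We now compare the two lowest levels with the model of [3]. The long wave expansions in this section are formal, and the theorems do not use them.

### 6.1 Flow on a flat substrate resolves short waves

Take a film of unit thickness under normal gravity of magnitude $|g|$, and let $\mathcal R\to0$. A ripple of wavenumber $k$ decays at the rate $k^2(|g|+\mathcal Wk^2)\mu(k)$. The exact mobility [16] and that of the full model of [3] are

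$$
\mu=\frac{\sinh2k-2k}{4k^3(\cosh^2k+k^2)},\qquad \mu_{\rm RL}=\frac{\pi^2/12}{\pi^2/4+4.0930\,k^2}.
$$

By (12), $1/\mu_N$ is the minimum of $\int_0^1[(\psi''+k^2\psi)^2+4k^2\psi'^2]\,dY$ over $\psi$ in the span of $f_1,\dots,f_N$ with $\psi(1)=1$. Therefore

$$
\mu_1=\frac1{3+\frac{27}5k^2+\frac{33}{140}k^4},\qquad
\mu_2=\frac{4+\frac4{15}k^2+\frac1{105}k^4}{12+\frac{112}5k^2+\frac{34}{35}k^4+\frac{36}{175}k^6+\frac1{1260}k^8}.
$$

These formulae take the following values.

| $k$ | exact | Roberts & Li | level 1 | level 2 |
|---|---|---|---|---|
| 1/2 | 0.2303 | 0.2356 | 0.2291 | 0.2303 |
| 1 | 0.1203 | 0.1254 | 0.1158 | 0.1202 |
| 2 | 0.04009 | 0.04366 | 0.03525 | 0.03999 |
| 4 | 0.007602 | 0.01210 | 0.006678 | 0.007072 |

**The inertial flux of long waves is exact at every level.** On an incline the leading velocity is $u_0=g_s(\eta y-y^2/2)$, with normal component $v_0$, and it lies in $V_1$. Test (8) with $\eta y-y^2/2$. The first inertial correction $u_1$ then carries the flux

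$$
\int_0^\eta u_1\,dy=-\mathcal R\int_0^\eta(u_{0t}+u_0u_{0x}+v_0u_{0y})(\eta y-\tfrac12y^2)\,dy=\tfrac2{15}\mathcal Rg_s^2\eta^6\eta_x .
$$

This is Benney's coefficient [17], which the models of [4] also reproduce. The model of [3] gives $\frac4{9\pi^2}(6-2\times1.5041-0.1483)=0.128$ instead of $0.133$.

**The slowest shear decay is better in (1),** which has the exact value $\pi^2/4=2.467$. Level one gives $5/2$. Level two gives $2.486$, the smaller root of $3\lambda^2-104\lambda+240=0$.

### 6.2 Flow on a curved substrate recovers lubrication

Neglect advection and lateral derivatives of the velocity, and put $f=f_1'(y/\eta)/\eta$. In the $i$th principal direction the shear strain rate is $(1-k_iy)\,\partial_y(w_i/J)$. The level one flux $q$ then obeys

$$
\mathcal Rm_i\,\partial_tq^{(i)}+d_i\,q^{(i)}=\big[\nabla_s(\mathcal W\tilde\kappa+g\cdot X|_{y=\eta})\big]^{(i)},
$$

$$
m_i=\int_0^\eta\frac{(1-k_iy)^2f^2}{J}\,dy,\qquad d_i=\int_0^\eta J(1-k_iy)^2\big[\partial_y(f/J)\big]^2dy .
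$$

Both coefficients are positive for every admissible thickness. Expanding in the curvature gives $1/d_i\approx\frac13\eta^3(1-\kappa\eta+\frac12k_i\eta)$, which is the mobility of [1].

### 6.3 Flow outside a cylinder beads at the exact wavenumber

Consider a uniform film of thickness $\eta$ outside a cylinder of radius $R$, without gravity. For axial wavenumber $k$ and azimuthal wavenumber $l$, the form $Q$ is a positive multiple of $k^2+(l^2-1)/(R+\eta)^2$. By Theorem 1, at every level the growing modes are exactly those with $l=0$ and $0<k<1/(R+\eta)$.

The cylinder model of [3] has the cutoff $1/R$. For the values $R=2$ and $\eta=1$ illustrated there, that cutoff is $1/2$, whereas the true one is $1/3$.

## 7 Conclusion

The models (10) retain the energy balance and the static stability of the fluid at every level. They converge to every smooth flow that remains an admissible graph, whatever its slope, substrate curvature, Reynolds number and time scale. In the energy norm, their error is at most a fixed multiple of the $C^6$ error of approximating the true velocity by polynomials across the film.

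This extends the range of (1) at the price of more fields. Our constants depend on the true flow and are not explicit, so the theorems do not say how large $N$ must be in a given application. Contact lines and overturning surfaces are not covered.

## Appendix A. Energy estimates control the linear problem

We prove Lemma 4.

**The surface term is bounded independently of $N$.** We claim that, for $\chi\in V_N$,

$$
\begin{gathered}
\langle Eh,\chi\rangle=\mathcal W\int_{\mathcal S}a\nabla_sh\cdot\nabla_s\xi(\chi)\,dS+\ell(h,\chi),\\
|\ell(h,\chi)|\le C\big(\mathcal W|h|_1+|h|_{1/2}\big)\|\chi\|_1.
\end{gathered}\tag{21}
$$

By (5) and the trace theorem, only the term $2hJ\,e(u^*):e(\chi)$ needs attention.

The true flow has $2e(u^*)\nu=\sigma\nu$, where $\sigma=p^*+\mathcal W\tilde\kappa$. So the symmetric tensor $A=2e(u^*)-\sigma I$ satisfies $A\nu=0$. Since $\nabla\cdot\chi=0$,

$$
2e(u^*):e(\chi)=A:\nabla\chi ,
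$$

and the right side contains only derivatives of $\chi$ along the free surface. By duality between $H^{1/2}(\mathcal S)$ and $H^{-1/2}(\mathcal S)$, the term is at most $C|h|_{1/2}|\chi(\cdot,H)|_{1/2}\le C|h|_{1/2}\|\chi\|_1$. This proves (21).

**Differentiate at fixed $y$.** This choice, which amounts to using Alinhac's good unknown [18], preserves $V_N$. Let $Z^\alpha$ be a product of $s=|\alpha|$ of the $Z_i$, and put $\phi_\alpha=Z^\alpha\phi$ and $h_\alpha=Z^\alpha h$. Since the $Z_i$ span the tangent planes, (15) gives

$$
\|\phi\|_{s+j}\le C\sum_{|\alpha|=s}\|\phi_\alpha\|_j+\mathcal N\|\phi\|_{s+j-1},\qquad s\ge1,\ j=0,1.\tag{22}
$$

Let $Z'$ be minus the adjoint of $Z$. It preserves the annihilator of $V_N$, and it differs from $Z$ by a moderate operator of order zero. Both have the same scalar principal part. So if $P$ is moderate of order $m$, then $Z'P-PZ$ is also moderate of order $m$.

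Apply $Z'^\alpha$ to the first equation of (16) and $Z^\alpha$ to the second. Then $(\phi_\alpha,h_\alpha)$ solves (16), with $\beta$ omitted and with the forcing

$$
\begin{aligned}
F_\alpha&=Z'^\alpha F+P_{s-1}\phi_t+P_{s+1}\phi+\mathcal WP_{s+1}'h+P_sh,\\
G_\alpha&=Z^\alpha(\beta h+G)-[Z^\alpha,b\cdot\nabla_s]h+[Z^\alpha,\xi]\phi .
\end{aligned}
$$

Each $P_m$ is moderate of order $m$, and for $s=0$ these terms and the commutators are absent. The commutator $[Z^\alpha,\xi]$ is moderate of order $s-1$. Sobolev's inequalities on $\mathcal S$ therefore give, for $s\le4$,

$$
|G_\alpha|_1\le C\big(\|\beta\|_{C^5}+|b|_5\big)|h|_{s+1}+C|G|_{s+1}+\mathcal N\|\phi\|_s.\tag{23}
$$

Next test the equations of order $j\le s-1$ with $\partial_t\phi_\alpha\in V_N$. Since $\langle M\chi,\chi\rangle\ge c\|\chi\|_0^2$, induction on $j$ using (22) gives

$$
\|\phi_t\|_{s-1}\le\mathcal N\big(\|\phi\|_{s+1}+\mathcal W|h|_{s+1}+|h|_s+\|F\|_{s-1}\big).\tag{24}
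$$

Now move one derivative from $Z'^\alpha F$ onto the test field. For $s\ge1$ we obtain

$$
|\langle F_\alpha,\chi\rangle|\le\mathcal N\|F\|_{s-1}\|\chi\|_1+\mathcal N\big(\|\phi\|_{s+1}+\mathcal W|h|_{s+1}+|h|_s\big)\|\chi\|_0.\tag{25}
$$

**The leading capillary terms cancel.** Test with $\chi=\phi_\alpha$. The domain $\Omega$ moves with $u^*$, so

$$
\begin{aligned}
&\frac{\mathcal R}2\frac d{dt}\int_\Omega|\phi_\alpha|^2dX+2\int_\Omega|e(\phi_\alpha)|^2dX+\mathcal W\int_{\mathcal S}a\nabla_sh_\alpha\cdot\nabla_s\xi(\phi_\alpha)\,dS\\
&\qquad=\langle F_\alpha,\phi_\alpha\rangle-\ell(h_\alpha,\phi_\alpha)-\mathcal R\int_\Omega(\phi_\alpha\cdot\nabla u^*)\cdot\phi_\alpha\,dX .
\end{aligned}
$$

In the equation for $h_\alpha$, integrating the transport term by parts gives

$$
\begin{aligned}
\frac12\frac d{dt}\int_{\mathcal S}a\nabla_sh_\alpha\cdot\nabla_sh_\alpha\,dS\le{}&\int_{\mathcal S}a\nabla_sh_\alpha\cdot\nabla_s\xi(\phi_\alpha)\,dS\\
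&+C(1+|b|_5)|h_\alpha|_1^2+C|h_\alpha|_1|G_\alpha|_1 .
\end{aligned}
$$

Both computations are justified by mollifying in $x$. Add $\mathcal W$ times the second to the first, so that the terms in $\nabla_s\xi(\phi_\alpha)$ cancel. Define

$$
\mathcal E_s=\sum_{|\alpha|=s}\Big(\mathcal R\int_\Omega|\phi_\alpha|^2dX+\mathcal W\int_{\mathcal S}a\nabla_sh_\alpha\cdot\nabla_sh_\alpha\,dS\Big).
$$

Then $\mathcal W|h|_{s+1}^2\le C(\mathcal E_s+|h|_s^2)$. Korn's and Young's inequalities, with (21)–(23) and (25), give

$$
\mathcal E_s'+c\|\phi\|_{s+1}^2\le C(1+|b|_5)\big(\mathcal E_s+|h|_{s+1/2}^2\big)+S_s,\tag{26}
$$

where

$$
S_0=C\big(\|F\|_*^2+|G|_1^2\big),\qquad S_s=\mathcal N\big(\|\phi\|_s^2+\|F\|_{s-1}^2+|G|_{s+1}^2\big)\quad(s\ge1).
$$

Powers of $N$ thus multiply only the forcing and a norm that is controlled by the dissipation one order lower.

**Transport closes the estimate.** For $0\le r\le5$,

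$$
|h(t)|_r\le C\Big(|h(0)|_r+\int_0^t\big(|\xi(\phi)|_r+|G|_r\big)dt\Big).\tag{27}
$$

This follows from the energy method for integer $r$, and from interpolation otherwise.

Take $r=s+\frac12$. The trace theorem gives $|\xi(\phi)|_{s+1/2}\le C\|\phi\|_{s+1}$, with no power of $N$. Hence, up to the data, $|h|_{s+1/2}^2$ is bounded by a constant times $\mathcal E_s+c\int_0^t\|\phi\|_{s+1}^2dt$. By (26), Grönwall's inequality applies to this last quantity with an exponent independent of $N$.

For $s=0$ this proves (18). Induction on $s$ then bounds $\sup\mathcal E_s$ and $\int\|\phi\|_{s+1}^2dt$. Finally (22), then (27) with $r=s+1$ and (15), and then (24), give (17).

**Existence** is needed only for fixed $N$, where the size of the constants is irrelevant. Given $h\in C([0,T];H^{s+1})$, the first equation of (16) is a linear parabolic problem on $V_N$ with forcing in $L^2H^{s-1}$. Indeed, $M$ is symmetric and positive, and $D$ is a symmetric coercive form plus first order terms.

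The variational theory of such problems [19] gives a solution with $\phi\in CH^1$ and $\phi_t\in L^2L^2$. The flows of the $Z_i$ preserve area and so map $V_N$ into itself. Difference quotients along these flows give $\phi\in L^2H^2$, and then raise $s$ one step at a time. Thus $\phi\in L^2H^{s+1}$ and $\phi_t\in L^2H^{s-1}$, whence $\phi\in CH^s$.

Given $\phi$, the transport equation determines $h\in CH^{s+1}$. By (27) and (15), the composite map $h\mapsto\phi\mapsto h$ has Lipschitz constant $O(t^{1/2})$ on an interval of length $t$. It therefore contracts on intervals of a fixed length, and finitely many of these cover $[0,T]$. ∎

## Appendix B. Dissipation extends the estimate to all time

We prove Theorem 3. Take $U=\Pi_Nu^*$. The $C^6$ norm of $U-u^*$ at time $t$ is at most $\delta e^{-\gamma t}$, with $\delta=O(N^{-m})$ for every $m$.

Theorem 2 gives the solution up to a time $t_0$, which we fix below independently of $N$. It also continues a solution by one unit of time, with uniform constants, whenever the error is below $1/\mathcal N$. So an a priori bound suffices.

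Let $\rho$ be $[\![\phi,h]\!]_4+|h|_{L^2H^5}$ on $[t_0,t]$, and suppose $\rho\le1/\mathcal N$. Put $\varepsilon=e^{-\gamma t}+|b|_5$. Since $|b|_5\le Ce^{-\gamma t}+\mathcal N(|h|_5+\|\phi\|_5)$, we have $\int\varepsilon^2dt\le C$.

**A Lyapunov functional damps the surface.** Let $Q_t$ be $Q$ with the coefficient $a$ of its leading term evaluated at $H(t)$. At the equilibrium, $\langle Eh,\chi\rangle=Q(h,\xi(\chi))$, as in (12). The other coefficients converge exponentially, and the tensor $A$ in Appendix A is $O(e^{-\gamma t})$. Therefore

$$
\langle Eh,\chi\rangle=Q_t(h,\xi(\chi))+O(e^{-\gamma t})|h|_1\|\chi\|_1 .
$$

Let $\bar h=\int Jh\,dS/\int J\,dS$. By positivity of $Q$ and (5), there is a $C_1$ such that $Q_t(h,h)+C_1\bar h^2\ge c|h|_1^2$ for all large $t$.

Let $\chi[h]\in V_1\subset V_N$ be the field (9), at thickness $H$, with $q_1=-\nabla_s(\nabla_s^2)^{-1}[J(h-\bar h)]$. Then $\xi(\chi[h])=h-\bar h$, and

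$$
\|\chi[h]\|_j\le C|h|_j\quad(j=0,1),\qquad \|\partial_t\chi[h]\|_0\le C(|h_t|_0+|h|_0).
$$

Test the differentiated equation with $\phi_\alpha$ as in Appendix A. Use $\int J\xi(\phi_\alpha)\,dS=0$ to differentiate $\bar h_\alpha$, and use Korn's inequality for fields that vanish on $\mathcal S$. For large $t$ this gives

$$
\begin{aligned}
&\frac d{dt}\Big[\langle M\phi_\alpha,\phi_\alpha\rangle+Q_t(h_\alpha,h_\alpha)+C_1\bar h_\alpha^2\Big]+c\|\phi_\alpha\|_1^2\\
&\qquad\le C\varepsilon\big(\|\phi_\alpha\|_0^2+|h_\alpha|_1^2\big)+C|h_\alpha|_1|G_\alpha|_1+2\langle F_\alpha,\phi_\alpha\rangle .
\end{aligned}
$$

Testing instead with $\chi[h_\alpha]$ gives

$$
\begin{aligned}
&\frac d{dt}\langle M\phi_\alpha,\chi[h_\alpha]\rangle+c|h_\alpha|_1^2\\
&\qquad\le C\big(\|\phi_\alpha\|_1^2+\bar h_\alpha^2+\varepsilon^2|h_\alpha|_1^2+|G_\alpha|_0^2\big)+\langle F_\alpha,\chi[h_\alpha]\rangle .
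\end{aligned}
$$

Let $\mathcal L_\alpha$ be the bracket in the first inequality plus $\theta\langle M\phi_\alpha,\chi[h_\alpha]\rangle$. Fix $\theta$ small and $t_0$ large, both independently of $N$. Then $\mathcal L_\alpha$ is equivalent to $\|\phi_\alpha\|_0^2+|h_\alpha|_1^2$, and

$$
\begin{aligned}
&\mathcal L_\alpha'+c\big(\|\phi_\alpha\|_1^2+|h_\alpha|_1^2\big)\\
&\qquad\le C\varepsilon^2\mathcal L_\alpha+C\bar h_\alpha^2+C|G_\alpha|_1^2+\langle F_\alpha,2\phi_\alpha+\theta\chi[h_\alpha]\rangle.
\end{aligned}\tag{28}
$$

**Induction closes the bound.** For $|\alpha|=s\ge1$, both $|\bar h_\alpha|$ and $\|\chi[h_\alpha]\|_0$ are at most $C|h|_s$. Also $\|\beta\|_{C^5}\le C\varepsilon$. Sum (28) over $\alpha$ and use (22), (23), (25) and Young's inequality. After absorbing terms into the dissipation, the right side is at most

$$
C\varepsilon^2\Big(\sum_{|\alpha|=s}\mathcal L_\alpha+|h|_s^2\Big)+\mathcal N\big(\|\phi\|_s^2+|h|_s^2+\|F\|_{s-1}^2+|G|_{s+1}^2\big).
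$$

For $s=0$, both flows conserve volume and start with the same volume, so $|\bar h|\le C|h|_0^2$.

Since $\int\varepsilon^2dt\le C$, Grönwall's inequality, induction on $s$ and (24) now give

$$
\rho\le\mathcal N\big(\delta+\rho^2+\|F\|_{L^2H^3}+|G|_{L^2H^5}\big),
$$

with constants independent of $t$. The terms $F_0$ and $G_0$ decay exponentially. Every other term in (19) has a factor whose $L^2$ norm in time is bounded by $\rho$. Hence $\rho\le\mathcal N(\delta+\rho^2)$.

The quantity $\rho$ is continuous in $t$ and is $O(N^{-m})$ at $t_0$. So for large $N$ it stays below $2\mathcal N\delta$ for all time, which proves Theorem 3. ∎
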